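\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hg}{\hat g}
\newcommand{\hD}{\hat\Delta}
\newcommand{\hK}{\hat K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qstn}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic curvature over arbitrary closed surfaces]{Harmonic-curvature warped products over arbitrary closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed surface is the base of uncountably many non-homothetic warped products with harmonic curvature which are locally irreducible and neither Einstein nor conformally flat. The fibre may be any compact Einstein manifold of positive scalar curvature and of any dimension $p\ge2$. On the torus and the Klein bottle all conformal classes occur, which solves a problem left open by Derdzinski and Piccione. On surfaces of negative Euler characteristic all conformal classes outside a closed set of measure zero occur. Once $p$ exceeds an absolute constant, there are no exceptions: every conformal class on every closed surface is realized.
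\end{abstract}

\maketitle

\section*{Introduction}
A Riemannian metric has \emph{harmonic curvature} when its curvature tensor is divergence-free or, equivalently, its Ricci tensor satisfies the Codazzi equation \cite[Sect.~16.33]{besse}. The obvious examples are Einstein metrics, conformally flat metrics of constant scalar curvature, and products of metrics with harmonic curvature. Other compact examples are hard to find, and their main source is warped products
\begin{equation}\label{wrp}
(M\times\varPi,\ \bar g),\qquad \bar g=h+\phi^2\eta,
\end{equation}
with a base $(M,h)$, a fibre $(\varPi,\eta)$ and a nonconstant function $\phi:M\to(0,\infty)$. One-dimensional bases were treated in \cite{d82}, and warped products of two surfaces in \cite{d88}; see also \cite{d25}.

Let $M$ be a closed surface. Derdzinski and Piccione \cite{dp} showed that, if (\ref{wrp}) has harmonic curvature, then the fibre is Einstein, of dimension $p\ge2$, with an Einstein constant $\varepsilon>0$. Moreover, for the Gaussian curvature $K$ of $g=\phi^{-2}h$, either
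\begin{enumerate}
\item[(a)] $K=-\varepsilon/(p-1)$, or
\item[(b)] $K$ is nonconstant and $\phi$ is proportional to $|(p-1)K+\varepsilon|^{1/(1-p)}$.
\end{enumerate}
Case (a) is a Yamabe-type equation on a hyperbolic surface, accessible to variational methods, while (b) is a coupled system for $g$ and $\phi$. In \cite{dp}, case (b) is realized on $S^2$, on $\R\mathrm P^2$, and for some nonempty open set of conformal structures on each orientable surface of genus greater than one. The torus, on which the evident solutions are reducible, is stated there as an open problem. This suggests the following question.

\begin{qstn}\label{qst}
Which closed surfaces, and which conformal classes on them, carry locally irreducible warped products of type\/ {\rm(b)}?
\end{qstn}

We call a warped product (\ref{wrp}) \emph{proper} if it has harmonic curvature, is of type (b), is neither Einstein nor conformally flat, and all of its nonempty connected open subsets have the restricted holonomy group $\mathrm{SO}(p+2)$. It is then locally irreducible, and its Ricci tensor is not parallel. A conformal class on $M$ is said to be \emph{$p$-admissible} if every compact $p$-dimensional Einstein manifold with $\varepsilon>0$ is the fibre of uncountably many mutually non-homothetic proper warped products with $h$ in the given class.

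\begin{theorem}\label{main}
There is an absolute constant $p_0$ such that the following assertions hold for every closed surface $M$, orientable or not.
\begin{enumerate}
\item[(i)] If $\chi(M)\ge0$, all conformal classes on $M$ are $p$-admissible for all $p\ge2$.
\item[(ii)] If $\chi(M)<0$, all conformal classes outside a closed measure-zero subset of the Teichm\"uller space are $p$-admissible for all $p\ge2$.
\item[(iii)] If $p\ge p_0$, all conformal classes on $M$ are $p$-admissible.
\end{enumerate}
\end{theorem}

Thus, \emph{the topology of the base is unobstructed in every fibre dimension, and so is its conformal type in all but finitely many fibre dimensions}. The constant $p_0$ depends neither on the genus nor on the injectivity radius. The examples with $\chi(M)>0$ are those of \cite{dp}. Our arguments also cover $p=2$, but that case is the subject of \cite{d88}, and no priority is claimed for it.

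The three parts have different proofs. On a flat torus with no special symmetry, bifurcation from constant solutions leads to the reducible examples. In Sections~\ref{t1}--\ref{t2} we follow these examples until they develop thin necks, and show that a \emph{secondary} bifurcation must occur on the way. This is possible because the linearized system reduces to a single self-adjoint Sturm--Liouville equation.

Part (ii) uses the bifurcation from simple eigenvalues found in \cite{dp}. The additional ingredient is Theorem~\ref{simple}: almost every closed hyperbolic surface has infinitely many simple eigenvalues. As a by-product we get, for all $p$ and all genera, the branches with $(p-1)K+\varepsilon>0$ for which \cite[Sect.~12]{dp} had, when $p>2$, only numerical evidence on the Bolza surface (Remark~\ref{many}). Singling out the zeroth Fourier mode in a cusp or collar is a standard device \cite{cdv,wolpert}. Pinching was combined with analytic perturbation theory, for a related Yamabe problem, in \cite{bps}.

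Part (iii), proved in Sections~\ref{lg}--\ref{l3}, needs no spectral information. For large $p$ the function $\phi^{p/2}$ is sought near a Gaussian centred at a point $y\in M$. The obstruction to solving the equations is a vector field in the variable $y$, defined on the thick part of $M$. We show that it is transverse to the boundary of the thick part, so that it has a zero since $\chi(M)\ne0$. The reduction method goes back to Floer and Weinstein \cite{fw}; for concentrating solutions on manifolds see \cite{bbm}. The passage from power nonlinearities to the logarithmic one is studied in \cite{wz}, and nondegeneracy of the Gaussian in \cite{dms}.

Question~\ref{qst} is left unanswered only for $p<p_0$ and conformal classes in the null set of (ii). Our $p_0$ comes from compactness arguments and is not explicit.

\section{Notations and preliminaries}\label{pr}
Closed manifolds are assumed connected, and Laplacians are nonpositive. The symbols $K,\Delta$ and $K^h,\Delta^h$ and $\hK,\hD$ stand for the Gaussian curvatures and Laplacians of surface metrics $g$, $h$ and $\hg$. We fix a H\"older exponent $\alpha\in(0,1)$ and a smooth even function $\zeta:\R\to[0,1]$, equal to $1$ on $[-1/2,1/2]$ and supported in $(-1,1)$. The letter $C$ denotes constants independent of whichever parameter is tending to a limit.

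The following is the continuation principle of Leray and Schauder \cite{ls}.

\begin{lemma}\label{cont}
Let $v_\nu$, $0\le\nu\le\nu_1$, be a continuous family of vector fields on a compact manifold $D$ with boundary, without zeros on $\partial D$. If the total index of $v_0$ is nonzero, then $\{(y,\nu):v_\nu(y)=0\}$ has a connected subset intersecting both $D\times\{0\}$ and $D\times\{\nu_1\}$.
\end{lemma}

\begin{proof}
Otherwise the zero set, being compact, is a union of two disjoint compact sets, the first missing $D\times\{\nu_1\}$ and the second missing $D\times\{0\}$. The index of the $\nu$-slice of the first set does not depend on $\nu$. Yet it is nonzero for $\nu=0$ and zero for $\nu=\nu_1$.
\end{proof}

\begin{remark}\label{gh}
A $C^0$-connected family of metrics on a compact manifold, not all isometric, represents uncountably many isometry types. Indeed, the Gromov--Hausdorff distance from a fixed member is a nonconstant continuous isometry invariant.
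\end{remark}

\begin{remark}\label{kato}
Consider a family of self-adjoint operators with a common domain and compact resolvents, depending analytically on a parameter in an interval. Its eigenvalues, counted with multiplicities, and its eigenvectors can be enumerated so as to be analytic on the whole interval \cite[Theorem VII.3.9]{kato}.
\end{remark}

\begin{remark}\label{floq}
Let $P,Q$ be smooth real functions of period $1$, with $0<P\le1$. Let $\mu(\vartheta)$ be the lowest eigenvalue of $n\mapsto-(Pn')'+Qn$ acting on functions with $n(t+1)=e^{i\vartheta}n(t)$. Then
\[
\mu(0)\le\mu(\vartheta)\le\mu(0)+\vartheta^2 .
\]
To see this, use as test functions the modulus of a $\mu(\vartheta)$-eigenfunction, and $e^{i\vartheta t}$ times a real $\mu(0)$-eigenfunction. If $|\vartheta|<\pi$, then $\mu(\vartheta)$ is simple: for $\vartheta=0$ it is a ground state, and for $\vartheta\ne0$ the real monodromy matrix cannot equal $e^{i\vartheta}\mathrm{Id}$.
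\end{remark}

\begin{remark}\label{collar}
For a primitive closed geodesic $\gamma$ on a closed surface of curvature $-1$, let $\ell=\ell(\gamma)$ be its length if $\gamma$ is two-sided, and twice its length otherwise. We apply the collar theorem \cite[Sect.~4.1]{buser}, on the orientation cover if necessary. The geodesics with $\ell<1$ are then simple, and their \emph{collars} $\{\ell\cosh\dist(\cdot,\gamma)\le1\}$ are pairwise disjoint. Each collar is the cylinder $(\R/\Z)\times[-d,d]$ with the metric
\[
\ell^2\cosh^2t\,ds^2+dt^2,\qquad\text{where }\ \ell\cosh d=1,
\]
or, for one-sided $\gamma$, its quotient by $(s,t)\mapsto(s+1/2,-t)$. Along the boundary of a collar the injectivity radius has an absolute positive lower bound.
\end{remark}

\section{Warped products over surfaces}\label{wp}
From now on $(\varPi,\eta)$ is a compact Einstein manifold of dimension $p\ge2$. Rescaling $\eta$ and $\phi$, we assume that $\varepsilon=p-1$. We set $f=\phi^{p/2}$, so that $h=f^{4/p}g$ and $\bar g=f^{4/p}(g+\eta)$. According to \cite[Theorem 6.1]{dp}, with $c=p^2/4$ and $r=pm/4$ in the notation used there, if $f>0$ is nonconstant and
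\begin{equation}\label{sys}
\begin{aligned}
K&=-1+(p+1)\,m f^{-2+2/p}/2,\\
\Delta f&=p\,[(p-2)f-pf^{1+4/p}+mf^{-1+2/p}]/4
\end{aligned}
\end{equation}
for some $m\in\R$, then $\bar g$ has harmonic curvature and scalar curvature $p(p+1)$. It is of type (b) precisely when $m\ne0$. As the scalar curvature is fixed, two such metrics are homothetic only if they are isometric.

The constructions below solve (\ref{sys}), which involves the fibre only through $p$. To rewrite (\ref{sys}) in terms of $h$, let
\[
V(f)=p^2(f^2-f^{2-4/p}+mf^{-2/p})/8,\qquad q(f)=4/(pf^2).
\]
The second equation reads $\Delta^hf=-V'(f)$. Since $K^h=f^{-4/p}K-(2/p)\Delta^h\log f$, the first one then becomes $K^h=q(f)[\,|df|_h^2/2+V(f)]$. Thus, if $h=\kappa e^{2w}\hg$ with a constant $\kappa>0$, then (\ref{sys}) is equivalent to
\begin{equation}\label{hsy}
\begin{aligned}
&\hD f+\kappa e^{2w}V'(f)=0,\\
&\hD w-\hK+q(f)\,[\,|df|_{\hg}^2/2+\kappa e^{2w}V(f)]=0.
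\end{aligned}
\end{equation}
We always choose $\hg$ of constant curvature. Solutions of class $C^{2,\alpha}$ of the elliptic system (\ref{hsy}) are then real-analytic. We also record that
\begin{equation}\label{vpp}
4V''(f)=p^2-(p-2)(p-4)\phi^{-2}+(p+2)m\phi^{-p-1}.
\end{equation}

\begin{remark}\label{weyl}
The Weyl tensor $W$ of $g+\eta$ satisfies $|W|^2=c_p(K+1)^2+|W^\eta|^2$ with a constant $c_p>0$. Here $W^\eta$ is the Weyl tensor of $\eta$, taken to be zero if $p\le3$. In fact, at each point the curvature tensor of $g+\eta$ is the sum of three terms: the curvature tensor of the conformally flat product $H^2\times S^p$; $K+1$ times that of $S^2\times\R^p$, which is not conformally flat; and the trace-free tensor $W^\eta$, which is orthogonal to the second term.
\end{remark}

\begin{lemma}\label{proper}
Let {\rm(\ref{sys})} hold on a closed surface $M$, with $m\ne0$, nonconstant $f$ and nonflat $h$. If $\chi(M)>0$, assume also that the lift of $f$ to $S^2$ has more than two critical points. Then $\bar g$ is proper.
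\end{lemma}

\begin{proof}
By Remark~\ref{weyl}, $\bar g$ is not conformally flat. Let $H$ be the $h$-Hessian of $\phi$. The Ricci tensor of $\bar g$ restricted to $TM$ is $K^hh-p\phi^{-1}H$. If $\bar g$ were Einstein, the gradient of $\phi$ would thus be a nontrivial holomorphic vector field on $M$ or on its orientation cover. The number of its zeros would not exceed the Euler characteristic of that surface. This is impossible if $\chi(M)\le0$, and excluded by hypothesis if $\chi(M)>0$.

Next, $H$ is not identically zero, and so, by analyticity, $K^h\ne0\ne H$ on a dense open set. For $X,Y$ tangent to $M$ and $U$ tangent to $\varPi$, the curvature operator of $\bar g$ sends $X\wedge Y$ to $K^hX\wedge Y$, and $X\wedge U$ to $-\phi^{-1}HX\wedge U$. Over our dense set its image therefore contains $v\wedge v^\perp$ for some vector $v=HX\ne0$. These bivectors generate $\mathfrak{so}(p+2)$, which proves the claim about holonomy.
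\end{proof}

\section{Tori and Klein bottles: part one}\label{t1}
In this and the next section $\hg=ds^2+dt^2$ on $\R^2$. We first describe the reducible solutions, which come from \cite{d82}. Let $\delta_*^2=(p-1)/(p+1)$. For $\delta\in(0,\delta_*)$ we set $m=\delta^{p-1}(1-\delta^2)$ and solve
\begin{equation}\label{ode}
\phi''=-\phi+(p-1)m\phi^{-p}/2,\qquad\phi(0)=\delta,\quad\phi'(0)=0.
\end{equation}
Then $\phi''(0)>0$ and $(\phi')^2+\phi^2+m\phi^{1-p}=1$. Thus $\phi$ is even and periodic, with the minimum $\delta$. Its maximum is the root of $\phi^{p-1}(1-\phi^2)=m$ lying in $(\delta_*,1)$. The least period $T$ depends analytically on $\delta$, and $|\phi'|\le1$ gives
\begin{equation}\label{per}
T\ge2(\delta_*-\delta).
\end{equation}
As $\delta\to\delta_*$, the solution tends to the constant $\delta_*$, and linearizing (\ref{ode}) we see that $T\to2\pi/\sqrt{p+1}$.

The function $f_\delta(t)=\phi(Tt)^{p/2}$ has period $1$ and satisfies $(f_\delta')^2=-2T^2V(f_\delta)$, whence $f_\delta''=-T^2V'(f_\delta)$. Therefore $(f,w)=(f_\delta,0)$ solves (\ref{hsy}) with $\kappa=T^2$. We write
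\[
a=f_\delta',\qquad B=T^2V''(f_\delta),\qquad q=q(f_\delta).
\]
Here $a$ is odd and has isolated zeros, $a'(0)>0$, and $a''=-Ba$. The linearization of (\ref{hsy}) at $(f_\delta,0)$, with $m$ and $\kappa$ fixed, is
\begin{equation}\label{lin}
\begin{gathered}
\cL_\delta(\psi,\omega)=(\hD\psi+B\psi-2a'\omega,\ \hD\omega+qE),\\
\text{where }\ E=a\psi_t-a'\psi-a^2\omega.
\end{gathered}
\end{equation}
For functions of the form $e^{i\tau s}$ times a function of $t$, the equation $\cL_\delta(\psi,\omega)=(y,0)$ becomes
\begin{equation}\label{mode}
\psi''=(\tau^2-B)\psi+2a'\omega+y,\qquad\omega''=\tau^2\omega-qE.
\end{equation}
Given $\tau>0$, we set $\beta=q/(\tau^2+qa^2)$ and
\[
S_\tau n=-[(1-\beta a^2)n']'+[\tau^2-B-(\beta aa')'-\beta(a')^2]\,n .
\]
This operator has even coefficients and is of the kind described in Remark~\ref{floq}. We denote its lowest eigenvalue by $\mu_\delta(\tau,\vartheta)$. Its quadratic form is
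\begin{equation}\label{form}
\int_{-1/2}^{1/2}\Bigl(|n'|^2+(\tau^2-B)|n|^2-\frac{q\,|an'-a'n|^2}{\tau^2+qa^2}\Bigr)dt,
\end{equation}
and consequently
\begin{equation}\label{mono}
\mu_\delta(\tau,\vartheta)-\tau^2\ \text{ is a nondecreasing function of }\tau>0.
\end{equation}

\begin{lemma}\label{reduce}
Let {\rm(\ref{mode})} hold with $\tau\ge0$, and let $n=\tau^2\psi-a\omega'$. Then
\begin{equation}\label{ids}
E'=a(n+y),\qquad an'-a'n=(\tau^2+qa^2)E.
\end{equation}
If $\tau>0$, then $S_\tau n=-\tau^2y$. If, in addition, $n=0$ and $\omega$ is bounded, then $\psi=\omega=0$.
\end{lemma}

\begin{proof}
We have $E'=a\psi''-a''\psi-2aa'\omega-a^2\omega'$, which gives the first identity. The second follows from
\[
n'-qaE=\tau^2\psi'-a'\omega'-\tau^2a\omega .
\]
Differentiating this last equality, and using (\ref{mode}) along with $a''=-Ba$, we get
\[
(n'-qaE)'=(\tau^2-B)n+qa'E+\tau^2y.
\]
As $qE=\beta(an'-a'n)$, this is the equation $S_\tau n=-\tau^2y$. Finally, $n=0$ yields $E=0$, and so $\omega''=\tau^2\omega$. A bounded $\omega$ must then vanish, and hence so must $\psi$.
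\end{proof}

\begin{lemma}\label{sign}
If $\sigma>2\pi$ and $|\theta|<\pi$, the function $\delta\mapsto\mu_\delta(\sigma,\theta)$ has an isolated zero $\delta_0\in(0,\delta_*)$ at which it changes sign. Furthermore, $\mu_{\delta_0}(j\sigma,j\theta)>0$ for all integers $j\ge2$.
\end{lemma}

\begin{proof}
The function is analytic by Remarks~\ref{kato} and~\ref{floq}. As $\delta\to\delta_*$, the function $a$ and its derivatives tend uniformly to $0$, while (\ref{vpp}) gives $V''(f_\delta)\to p+1$, that is, $B\to4\pi^2$. Thus $\mu_\delta(\sigma,\theta)>0$ for $\delta$ near $\delta_*$.

Now let $\delta\to0$. By (\ref{per}), $\epsilon=\delta/T\to0$. The function $\varPhi(x)=\phi(\delta x)/\delta$ satisfies
\[
\varPhi''=-\delta^2\varPhi+(p-1)(1-\delta^2)\varPhi^{-p}/2,\qquad\varPhi(0)=1,\quad\varPhi'(0)=0.
\]
Hence $F(x)=\varPhi(x)^{p/2}=\delta^{-p/2}f_\delta(\epsilon x)$ converges smoothly on $[-1,1]$ to a function $F_0$ with $F_0'(0)=0<F_0''(0)$. Also, $\epsilon^2B=\delta^2V''(f_\delta)$ stays bounded, due to (\ref{vpp}) and the inequality $\phi\ge\delta$. For the test function $n(t)=\zeta(t/\epsilon)$, the product of $\epsilon$ and (\ref{form}), with $\tau=\sigma$, therefore equals
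\[
O(1)-\int_{-1}^1\frac{(F'\zeta'-F''\zeta)^2}{p\,\epsilon^2\sigma^2F^2/4+(F')^2}\,dx .
\]
Near $x=0$ the integrand tends pointwise to $(F_0''/F_0')^2\sim x^{-2}$. By Fatou's lemma the integral tends to infinity, and so $\mu_\delta(\sigma,\theta)<0$ for small $\delta$. This yields $\delta_0$.

For $\delta=\delta_0$ and $j\ge2$, Remark~\ref{floq} and (\ref{mono}) give
\[
\mu_\delta(j\sigma,j\theta)\ge\mu_\delta(j\sigma,0)\ge\mu_\delta(\sigma,0)+3\sigma^2\ge3\sigma^2-\theta^2>0.\qedhere
\]
\end{proof}

\section{Tori and Klein bottles: part two}\label{t2}
We now prove Theorem~\ref{main}(i) for $\chi(M)=0$. Every conformal torus is the quotient of $(\R^2,\hg)$ by the translations through $(L,0)$ and $(b,1)$, for some $L>0$ and $b\in\R$. Every conformal Klein bottle is the quotient by the group generated by $(s,t)\mapsto(s+L,t)$ and $(s,t)\mapsto(-s,t+1)$; in this case we set $b=0$.

We choose an integer multiple $\sigma>2\pi$ of $2\pi/L$. Doubling it if necessary, we may assume that $e^{-i\sigma b}=e^{i\theta}$ with $|\theta|<\pi$. Let $\mathcal X^j$ be the space of pairs of real $C^{j,\alpha}$ functions on $\R^2$ invariant under
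\[
(s,t)\mapsto(s+2\pi/\sigma,t),\qquad(s,t)\mapsto(s+b,t+1),\qquad(s,t)\mapsto(-s,-t)
\]
and, for the Klein bottle, also under $(s,t)\mapsto(-s,t)$. Such functions descend to $M$. The coefficient $n(t)$ of $e^{ij\sigma s}$ in the Fourier expansion of any of them satisfies
\begin{equation}\label{sym}
n(t+1)=e^{ij\theta}n(t),\qquad n(-t)=\overline{n(t)}.
\end{equation}
The operator $\cL_\delta:\mathcal X^2\to\mathcal X^0$ is Fredholm of index $0$, being a compact perturbation of $\hD-1$.

Take $\delta_0$ from Lemma~\ref{sign}. For $\delta$ near $\delta_0$, let $\varphi_\delta$ be a unit eigenfunction of $S_\sigma$ for the simple eigenvalue $\mu_\delta(\sigma,\theta)$. Since $S_\sigma$ has real even coefficients, we may choose $\varphi_\delta$ to satisfy (\ref{sym}) with $j=1$ and to depend continuously on $\delta$. It is real if $\theta=0$. We put
\[
Y=(2\,\mathrm{Re}[\varphi_{\delta_0}e^{i\sigma s}],\,0)\in\mathcal X^0,\qquad
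\varLambda_\delta(\psi,\omega)=\int_0^1(\sigma^2\psi_1-a\omega_1')\,\overline{\varphi_\delta}\,dt,
\]
where $\psi_j,\omega_j$ are the Fourier coefficients of $\psi,\omega$. By (\ref{sym}), the functional $\varLambda_\delta$ is real-valued on $\mathcal X^2$. Lemma~\ref{reduce} and self-adjointness of $S_\sigma$ show that, for $u\in\mathcal X^2$ and $c\in\R$,
\begin{equation}\label{pair}
\cL_\delta u=cY\quad\text{implies}\quad
\mu_\delta(\sigma,\theta)\,\varLambda_\delta(u)=-\sigma^2c\int_0^1\varphi_{\delta_0}\overline{\varphi_\delta}\,dt.
\end{equation}

\begin{lemma}\label{iso}
The mapping $(u,c)\mapsto(\cL_{\delta_0}u-cY,\,\varLambda_{\delta_0}(u))$ is an isomorphism $\mathcal X^2\times\R\to\mathcal X^0\times\R$. The preimage of $(0,1)$ has the form $(u_0,0)$, and the second component of $u_0$ is nonconstant.
\end{lemma}

\begin{proof}
Suppose that $\cL_{\delta_0}u=cY$, with $u=(\psi,\omega)$. Then $c=0$ by (\ref{pair}). Lemmas~\ref{reduce} and~\ref{sign} give $\psi_j=\omega_j=0$ for $j\ge2$.

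For $j=0$, formulae (\ref{mode}) and (\ref{ids}) yield $\omega_0''=-qE$ and $E'=-a^2\omega_0'$. Integrating over a period, we obtain
\[
\int qE^2=\int E'\omega_0'=-\int a^2(\omega_0')^2.
\]
Thus $E=0$ and $\omega_0$ is constant. Now $E(0)=-a'(0)\psi_0(0)$ gives $\psi_0(0)=0$, and $\psi_0'(0)=0$ since $\psi_0$ is even. The function $\omega_0\,ta(t)$ solves the first equation of (\ref{mode}) with the same initial data, and so it equals $\psi_0$. Periodicity forces $\omega_0=0$ and $\psi_0=0$.

For $j=1$, the function $n=\sigma^2\psi_1-a\omega_1'$ lies in the kernel of $S_\sigma$, and hence equals $\varLambda_{\delta_0}(u)\varphi_{\delta_0}$. If $\varLambda_{\delta_0}(u)=0$, Lemma~\ref{reduce} gives $u=0$. Our mapping, which has index $0$, is therefore an isomorphism. If $\varLambda_{\delta_0}(u)=1$, then $\omega_1\ne0$. Otherwise (\ref{mode}) would give $E=0$, and then (\ref{ids}) would give $n=0$.
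\end{proof}

Let $\mathcal F(\delta,u)\in\mathcal X^0$ be the left-hand side of (\ref{hsy}) evaluated at $(f,w)=(f_\delta,0)+u$, with $m$ and $\kappa=T^2$ determined by $\delta$. It is smooth near $(\delta_0,0)$, and $\mathcal F(\delta,0)=0$. By Lemma~\ref{iso} and the implicit function theorem, the equations
\[
\mathcal F(\delta,u)=cY,\qquad\varLambda_{\delta_0}(u)=\xi
\]
determine $u$ and $c$ as smooth functions of $(\delta,\xi)$ near $(\delta_0,0)$. Both vanish for $\xi=0$, so that $u=\xi\tilde u$ and $c=\xi\tilde c$ with smooth $\tilde u,\tilde c$. At $\xi=0$ one has $\cL_\delta\tilde u=\tilde c\,Y$, and $\tilde u(\delta_0,0)=u_0$.

We apply (\ref{pair}) to this last equation. Both $\varLambda_\delta(\tilde u)$ and the integral are close to $1$, and so $\tilde c(\delta,0)$ has an isolated zero at $\delta_0$, where it changes sign. Consequently, there are arbitrarily small rectangles $[\delta_0-\epsilon,\delta_0+\epsilon]\times[0,\xi_1]$ such that $\tilde c$ has opposite signs on the sides $\delta=\delta_0\pm\epsilon$. Lemma~\ref{cont}, with $D$ an interval, provides a connected set of zeros of $\tilde c$ joining $(\delta_0,0)$ to the side $\xi=\xi_1$.

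Each of these zeros gives a solution of (\ref{hsy}) on $M$, with $m>0$ and nonconstant $f$. For $\xi=0$ the metric $h$ is flat and $\bar g$ is locally reducible. For $\xi>0$ the function $w$ is nonconstant, since $\tilde u$ is close to $u_0$. Then $h$ is not flat, and $\bar g$ is proper by Lemma~\ref{proper}. Remark~\ref{gh} completes the proof.

\section{Simple eigenvalues of hyperbolic surfaces}\label{se}
\begin{theorem}\label{simple}
Let $M$ be a closed surface with $\chi(M)<0$, and let $n\ge1$. The hyperbolic structures for which $-\Delta$ has at least $n$ simple positive eigenvalues form an open subset $\mathcal U_n$ of the Teichm\"uller space, whose complement has measure zero.
\end{theorem}

We first show that $\mathcal U_n$ is nonempty. Choose an essential simple closed curve on $M$ which is separating if $M$ is orientable, and one-sided otherwise. Complete it to a pants decomposition, and let the number $\ell$ of Remark~\ref{collar} tend to $0$ for this curve, the other Fenchel--Nielsen parameters being fixed. The complement $M'$ of its collar then converges to a cusped surface truncated along horocycles of length $1$. In particular, $M'$ stays uniformly bi-Lipschitz equivalent to a fixed compact surface with boundary. Hence
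\begin{equation}\label{neum}
M'\text{ has at most }n_0\text{ Neumann eigenvalues below }4,
\end{equation}
counted with multiplicities, where $n_0$ does not depend on $\ell$. For a function $u$ on $M$, we denote by $\bar u(t)$ its average over $s$ in the collar, lifted to the cylinder in the one-sided case.

\begin{lemma}\label{small}
Any plane of eigenfunctions with a common eigenvalue $\lambda\le1$ contains a function $u$ of unit $L^2$ norm with $|\bar u|\le C\ell\,|\log\ell|$.
\end{lemma}

\begin{proof}
The average of an eigenfunction satisfies $\bar u''+(\tanh t)\bar u'+\lambda\bar u=0$. Thus $(\bar u')^2+\lambda\bar u^2$ is nonincreasing in $|t|$. As $d\le C|\log\ell|$, it suffices to find a unit $u$ with $|\bar u(0)|+|\bar u'(0)|\le C\ell$. This in turn follows once we show that, for an orthonormal basis $u,v$ of our plane,
\begin{equation}\label{wron}
|\bar u\bar v'-\bar v\bar u'|\le C\ell^2\quad\text{at }t=0,
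\end{equation}
since the smaller singular value of a $2\times2$ matrix is at most the square root of the absolute value of its determinant. In the one-sided case (\ref{wron}) is trivial, $\bar u$ and $\bar v$ being even.

In the separating case, let $z=u-\bar u$, $F(t)=\int z^2ds$ and $\rho=\ell\cosh t\le1$. By Wirtinger's inequality,
\[
\rho^{-1}(\rho F')'\ge2\int z_t^2\,ds+2(4\pi^2-1)F\ge2\int z_t^2\,ds+6F,
\]
while $\rho^{-1}(\rho(\rho^2)')'\le6\rho^2$. Elliptic estimates give $F(\pm d)\le C$, and so $F\le C\rho^2$ by the maximum principle. Multiplying the displayed inequality by $\zeta(t/2)\cosh t$ and integrating by parts, we see that the integral of $z^2+z_t^2$ with respect to $ds\,dt$ over $\{|t|\le1\}$ is at most $C\ell^2$. The same holds for $v-\bar v$.

Each circle $t=\mathrm{const}$ bounds a domain in $M$, and so Green's formula gives $\int(uv_t-vu_t)\,ds=0$. Therefore $\int_{-1}^1|\bar u\bar v'-\bar v\bar u'|\,dt\le C\ell^2$. As $(\bar u\bar v'-\bar v\bar u')\cosh t$ is constant, (\ref{wron}) follows.
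\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Suppose that the multiple eigenvalues in $[0,1]$ have total multiplicity greater than $3n_0$. Their eigenspaces then contain $n_0+1$ mutually orthogonal planes, and Lemma~\ref{small} provides one function in each plane. Some unit linear combination $u$ of these functions is orthogonal on $M'$ to the Neumann eigenfunctions of (\ref{neum}). Using Wirtinger's inequality in the collar, whose area is at most $2$, we get
\[
1\ge\int_M|du|^2\ge4\int_{M'}u^2+4\pi^2\int_{M\smallsetminus M'}(u-\bar u)^2\ge4-C\ell^2\log^2\ell .
\]
This is impossible for small $\ell$.

On the other hand, the number of all eigenvalues in $[0,1]$ tends to infinity. In fact, for a fixed large $b$, the functions $\zeta((t-t_0)/b)/\sqrt{\cosh t}$ supported in $\{0<t<d\}$ have Rayleigh quotients less than $1$. As $d\to\infty$, arbitrarily many of them have disjoint supports. Thus $\mathcal U_n$ is nonempty. It is open by continuity of eigenvalues.

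Let $g_0$ be a metric whose conformal class lies in $\mathcal U_n$, and let $g_1$ be any metric. The hyperbolic metric conformal to $g_\tau=(1-\tau)g_0+\tau g_1$ depends analytically on $\tau\in[0,1]$. This follows from the implicit function theorem, the relevant linearization being $\Delta-2$. We conjugate the resulting Laplacians by the square roots of the area densities and apply Remark~\ref{kato}. An eigenvalue branch which is simple at $\tau=0$ meets any other branch only finitely many times. Hence
\begin{equation}\label{line}
[g_\tau]\in\mathcal U_n\ \text{ for all but countably many }\tau\in[0,1].
\end{equation}
In particular, $\mathcal U_n$ is dense.

Near a hyperbolic metric $\hg$, the Teichm\"uller space has the smooth chart $b\mapsto[\hg+b]$, where $b$ ranges over a small ball in the space of traceless divergence-free symmetric $2$-tensors. (See \cite{tromba}; for nonorientable $M$ one uses invariant tensors on the orientation cover.) This ball contains a point of $\mathcal U_n$. By (\ref{line}), every segment issuing from that point meets the closed complement of $\mathcal U_n$ in a countable set. Integration in polar coordinates shows that the complement has measure zero.
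\end{proof}

\section{Bifurcations from constant solutions}\label{bc}
The construction in this section is that of \cite[Sect.~10--12]{dp}. We repeat it in our normalization, so as to include nonorientable surfaces.

Let $\hK=\pm1$. Given $z>0$ with $\hK(z-1)>0$, define the constants
\[
\phi=\delta_*\sqrt z,\qquad m=p\phi^{p+1}-(p-2)\phi^{p-1},\qquad K=p(p-1)(z-1)/2,
\]
and $\kappa=\hK\phi^2/K$. Then $f=\phi^{p/2}$ and $g=(\hK/K)\hg$ satisfy (\ref{sys}), so that $(f,0)$ solves (\ref{hsy}). By (\ref{vpp}), the linearization of (\ref{hsy}) at this solution is
\[
(\psi,\omega)\mapsto\bigl(\hD\psi+\lambda(z)\psi,\ \hD\omega+2\hK\omega-2\hK\psi/f\bigr),\qquad
\lambda(z)=\hK+\frac{2\hK}{p(z-1)} .
\]
Note that $\lambda'(z)\ne0$ and $K=(p-1)/[\hK\lambda(z)-1]$, while $m$ has the sign of $K+1$.

If $\hK=-1$ and $[\hg]\in\mathcal U_2$, we choose a simple positive eigenvalue $\lambda\ne p-2$ of $-\hD$. If $\hK=1$, we use only those functions on $S^2$ which are rotationally and antipodally invariant, and take $\lambda=6$, a simple eigenvalue on this space. In both cases $\hD+2\hK$ is invertible, and $\lambda=\lambda(z_0)$ for some $z_0$ at which $m\ne0$.

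Let $\psi_0$ be a $\lambda$-eigenfunction. At $z_0$ the kernel of the linearization is spanned by a pair $(\psi_0,\omega_0)$. The image consists of the pairs with the first component orthogonal to $\psi_0$. The $z$-derivative of the linearization sends $(\psi_0,\omega_0)$ to a pair with the first component $\lambda'(z_0)\psi_0$, which is not in the image. These are the hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{cr}. It yields a continuous curve of solutions, with $z=z(\xi)$ and $z(0)=z_0$, differing from the constant ones by $\xi(\psi_0,\omega_0)+o(\xi)$.

For small $\xi\ne0$, the function $f$ is nonconstant, $m\ne0$, and $h$ is not flat since $\chi(M)\ne0$. On $S^2$, antipodal invariance gives $f$ at least four critical points. Thus $\bar g$ is proper by Lemma~\ref{proper}, whereas for $\xi=0$ it is a product metric. Remark~\ref{gh} now completes the proof of Theorem~\ref{main}(i) and, combined with Theorem~\ref{simple}, proves Theorem~\ref{main}(ii).

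\begin{remark}\label{many}
For $[\hg]$ in the residual full-measure set $\bigcap_n\mathcal U_n$, and any $p\ge2$, there are infinitely many simple eigenvalues $\lambda>p-2$. Each gives a branch with $m>0$. The $g$-area of $M$ at the bifurcation point is $2\pi|\chi(M)|(\lambda+1)/(p-1)$, and so it is unbounded within the conformal class.
\end{remark}

\section{A logarithmic equation}\label{lg}
For $k\ge1$ and $u\in\R$, let
\[
N_k(u)=(k-1)u-(k+1)\max(u,0)^{1+2/k}.
\]
This function is of class $C^1$, and $N_k'$ is nonincreasing. For $u>0$ it equals $-2u+(k+1)u(1-u^{2/k})$. With $N(u)=-2u-2u\log u$, we therefore have, as $k\to\infty$,
\begin{equation}\label{nk}
\begin{array}{rl}
\text{i)}&N_k\to N\text{ uniformly on }[0,2],\text{ and }|N_k(u)|\le C\sqrt u\text{ there},\\
\text{ii)}&N_k'(u)\to-4-2\log u\text{ locally uniformly on }(0,\infty),\\
\text{iii)}&N_k'\ge2\text{ on }(-\infty,e^{-4}]\text{ for large }k.
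\end{array}
\end{equation}
Let $G_k$ and $G(u)=-u^2\log u-u^2/2$ be the antiderivatives of $N_k$ and $N$ vanishing at $0$.

On $\R^2$, the equation $\Delta u=N(u)$ has the solution $e^{-r^2/2}$, where $r$ is the distance from the origin. On a connected flat surface, its nonnegative solutions are either positive or identically zero. This is a case of V\'azquez's strong maximum principle \cite{vazquez}, which applies to the inequality $\Delta u\le\beta(u)$ whenever $\beta$ is continuous and nondecreasing, $\beta(0)=0$, and $\int_0(u\beta(u))^{-1/2}du=\infty$. Here $\beta(u)=2u|\log u|$ near $0$.

The logarithmic equation is well known to admit separation of variables \cite{bm}. The next proof shows that, on a cylinder, separation is forced.

\begin{lemma}\label{cyl}
Let $u>0$ satisfy $\Delta u=N(u)$ on the flat cylinder $(\R/L\Z)\times\R$, with coordinates $s,t$, and let $u+|du|\le Ce^{-|t|/2}$. Then $\int G(u)\,ds\,dt>0$.
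\end{lemma}

\begin{proof}
With $P=-2-2\log u$, we have $\Delta u=Pu$, $\Delta u_t=Pu_t-2u_t$ and $\Delta(tu)=Ptu+2u_t$. The square-integrable function $z=u_t+tu$ thus satisfies $\Delta z=Pz$, and so $\dv[u^2\nabla(z/u)]=0$. For $\zeta_b=\zeta(t/b)$ this gives
\[
\int u^2|d(\zeta_bz/u)|^2=\int z^2|d\zeta_b|^2\to0\quad\text{as }b\to\infty .
\]
Hence $z/u$ is a constant $c$, and $u=e^{-(t-c)^2/2}v(s)$, where $v''=-v-2v\log v$.

The function $J=(v')^2/2+v^2\log v$ is constant. It is negative, since $\log v\le-1/2$ at a minimum of $v$. Also, $\int(v')^2ds=\int(v^2+2v^2\log v)\,ds$, and so $JL=2\int v^2(\log v+1/4)\,ds$. Integrating first over $t$, we obtain
\[
\int G(u)\,ds\,dt=-\sqrt\pi\int v^2(\log v+1/4)\,ds=-\sqrt\pi\,JL/2>0.\qedhere
\]
\end{proof}

\section{Large fibre dimensions: part one}\label{l1}
In view of part (i), we need to prove Theorem~\ref{main}(iii) only when $\chi(M)<0$. Let $k=p/2$, and let $\hg$ be the metric of curvature $-1/k$ in the given conformal class. Distances, inner products and integrals refer to $\hg$ unless stated otherwise, and $\|\cdot\|$ is the supremum norm. We substitute
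\[
g=e^{2x}\hg/k,\qquad f=Au,\qquad m=2A^{2-1/k}\nu,\qquad\text{where }\ A^{2/k}=1+1/k,
\]
with functions $x$ and $u>0$, and a constant $\nu$. Then (\ref{sys}) becomes
\begin{equation}\label{big}
\begin{array}{rl}
\text{a)}&-\hD u+e^{2x}[N_k(u)+\nu u^{-1+1/k}]=0,\\[2pt]
\text{b)}&k\hD x+1-e^{2x}[1-(2k+1)\nu u^{-2+1/k}]=0.
\end{array}
\end{equation}
We begin with $\nu=0$ and $x=0$. Suppose that the injectivity radius at $y\in M$ exceeds a number $R>4$. With $r=\dist(y,\cdot)$, we define
\[
U_y=\zeta(r/R)\,e^{-r^2/2}:M\to\R,\qquad Z_y=\zeta(r)\exp_y^{-1}:M\to T_yM.
\]
By symmetry, $\int U_yZ_y=0$. We have $0\le\hD r-1/r\le k^{-1/2}$ where $0<r\le R$. Together with (\ref{nk}.i), this shows that $\mathcal E_y=-\hD U_y+N_k(U_y)$ satisfies
\begin{equation}\label{err}
\|\mathcal E_y\|\to0\quad\text{as }\min(k,R)\to\infty,\text{ uniformly in }(M,\hg)\text{ and }y.
\end{equation}

\begin{lemma}\label{est}
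There are absolute constants $\epsilon\in(0,10^{-3})$ and $C_0>4$ with the following property. Let $k,R\ge C_0$, and let $P$ be a continuous function on $M$ with
\[
N_k'(U_y+\epsilon)\le P\le N_k'(U_y-\epsilon).
\]
Then, for all $\xi\in T_yM$ and all $v\in W^{2,4}(M)$ with $\int vZ_y=0$,
\[
\|v\|+|\xi|\le C_0\,\|-\hD v+Pv-\langle\xi,Z_y\rangle\|.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of surfaces and data with $k,R\to\infty$, $\epsilon\to0$ and $\|v\|+|\xi|=1$, such that $F=-\hD v+Pv-\langle\xi,Z_y\rangle$ tends uniformly to $0$. Where $r\ge4$ one has $Z_y=0$ and $U_y+\epsilon\le e^{-4}$, so that $P\ge2$ by (\ref{nk}.iii). The maximum principle gives
\begin{equation}\label{mp}
\|v\|\le\max\bigl(\sup\nolimits_{r\le4}|v|,\ \|F\|\bigr).
\end{equation}
In normal coordinates $X\in\R^2$ at $y$, the metrics converge smoothly on compact sets to the Euclidean one. By (\ref{nk}.ii), $P\to r^2-4$ locally uniformly. Along a subsequence $\xi$ converges, and so does $v$, in $C^1_{\mathrm{loc}}$. The limit pair $(v,\xi)$ is nonzero by (\ref{mp}), the function $v$ is bounded, and
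\[
(-\Delta+r^2-4)v=\zeta(r)\langle\xi,X\rangle,\qquad\int_{\R^2}v\,\zeta(r)X=0 .
\]
Hermite expansions show that the kernel of $-\Delta+r^2-4$ on tempered distributions consists of the functions $\langle b,X\rangle e^{-r^2/2}$ with $b\in\R^2$. Testing the first equation against them, we get $\xi=0$. Thus $v$ lies in the kernel, and the second equation gives $v=0$, a contradiction.
\end{proof}

It follows that the operator
\begin{equation}\label{opr}
(v,\xi)\mapsto\Bigl(-\hD v+Pv-\langle\xi,Z_y\rangle,\ \int vZ_y\Bigr),
\end{equation}
which has index $0$, is an isomorphism $W^{2,4}\times T_yM\to L^4\times T_yM$. For smooth $P$ it is also an isomorphism $C^{2,\alpha}\times T_yM\to C^{0,\alpha}\times T_yM$.

We now fix $\epsilon$ and $R$ as absolute constants. First, we decrease $\epsilon$ so that, on $\R^2$ with $r^2=s^2+t^2$,
\begin{equation}\label{eps}
\epsilon\int|\partial_s[\zeta(r)s]|<\int\zeta(r)s^2e^{-r^2/2}.
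\end{equation}
Then, using (\ref{err}), we choose $R\ge C_0$ such that $C_0\|\mathcal E_y\|<\epsilon$ whenever $k\ge R$.

\begin{lemma}\label{spike}
If $k\ge R$ and the injectivity radius at $y$ exceeds $R$, there is a unique pair $(u,\xi)=(u_y,\xi(y))\in W^{2,4}\times T_yM$ with
\begin{equation}\label{red}
-\hD u+N_k(u)=\langle\xi,Z_y\rangle,\qquad\int uZ_y=0,\qquad\|u-U_y\|\le\epsilon .
\end{equation}
The function $u_y$ is positive, smooth and nonconstant, $|\xi(y)|\le\epsilon$, and the pair depends continuously on $y$, with the $C^{2,\alpha}$ topology used for $u_y$.
\end{lemma}

\begin{proof}
For continuous $v$ with $\|v\|\le\epsilon$, the function $P=\int_0^1N_k'(U_y+\tau v)\,d\tau$ satisfies the hypothesis of Lemma~\ref{est}. Let $(\tilde v,\xi)$ be the preimage of $(-\mathcal E_y,0)$ under (\ref{opr}). Then $\|\tilde v\|+|\xi|<\epsilon$. The mapping $v\mapsto\tilde v$ is continuous in the supremum norm, and its image is bounded in $W^{2,4}$. By Schauder's theorem it has a fixed point $v$, and $u=U_y+v$ satisfies (\ref{red}), with strict inequality. Uniqueness follows from Lemma~\ref{est} applied to the difference of two solutions, with $P$ the difference quotient of $N_k$.

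Since $u$ and $N_k$ are of class $C^1$, the equation shows that $u$ is of class $C^2$. We have $u>0$ where $r\le1$, and $\hD u\le(k-1)u$ elsewhere. By the strong maximum principle $u$ is positive, and hence smooth. It is nonconstant, as $u(y)\ge1-\epsilon$, while $u\le e^{-4}$ where $r\ge4$. Finally, the linearization of (\ref{red}) is (\ref{opr}) with $P=N_k'(u)$. The implicit function theorem and uniqueness give continuity in $y$.
\end{proof}

\section{Large fibre dimensions: part two}\label{l2}
Assume that $\sqrt k\ge60R$. In this and the next paragraph, $\ell$ and $\dist$ refer to the hyperbolic metric $\hg/k$, as in Remark~\ref{collar}. Let $D$ be obtained from $M$ by removing the tubes
\[
\{\ell(\gamma)\cosh\dist(\cdot,\gamma)<20R/\sqrt k\,\}
\]
around all primitive closed geodesics $\gamma$ with $\ell(\gamma)\le4R/\sqrt k$. They are annuli or M\"obius bands with disjoint closures, and so $\chi(D)=\chi(M)$. The boundary of $D$ may be empty.

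The $\hg$-injectivity radius exceeds $R$ at every point of $D$. In fact, a geodesic loop at $y$ of $\hg$-length at most $2R$ represents a power of some $\gamma$ as above. The square of the corresponding deck transformation is a hyperbolic translation, through a distance $l\ge\ell(\gamma)$. It moves a lift $\tilde y$ of $y$ by a distance $l'\le4R/\sqrt k$. One has $\sinh(l'/2)=\sinh(l/2)\cosh d'$, where $d'$ is the distance from $\tilde y$ to the axis. This gives $\ell(\gamma)\cosh\dist(y,\gamma)<6R/\sqrt k$, so that $y\notin D$.

Thus Lemma~\ref{spike} defines a continuous vector field $\xi$ on $D$.

\begin{lemma}\label{bdry}
There is an absolute constant $k_0\ge(60R)^2$ such that, if $k\ge k_0$, then $\xi(y)\notin T_y\partial D$ for all $y\in\partial D$.
\end{lemma}

\begin{proof}
Otherwise $\xi(y)\in T_y\partial D$ along a sequence of surfaces and points with $k\to\infty$. The hyperbolic distance $d$ from $y$ to the core $\gamma$ of the adjacent tube satisfies $\cosh d\ge5$, so that $d>2$. The boundary circle through $y$ therefore has a neighborhood, contained in the collar of $\gamma$, on which
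\[
\hg=\rho^2ds^2+dt^2,\quad\rho(t)=\frac{\cosh(d+t/\sqrt k)}{\cosh d},\quad s\in\R/20R\Z,\quad|t|\le\sqrt k,
\]
and $y=(0,0)$. Here $1/e\le\rho\le e$ and $|\rho'/\rho|\le k^{-1/2}$. These metrics converge smoothly on compact sets to that of a fixed flat cylinder. By assumption $\xi(y)=c\,\partial_s$, with $|c|\le\epsilon$. Thus $u=u_y$ satisfies
\[
-\hD u+N_k(u)=cZ,
\]
where $Z=\langle\partial_s|_y,Z_y\rangle$ converges smoothly to $\zeta(r)s$.

We first estimate $u$. Where $|t|\ge4$ one has $r\ge4$, and so $Z=0$ and $0<u\le e^{-4}$. Hence $\hD u\ge2u$ there, by (\ref{nk}.iii). The function $b=e^{4-|t|}+e^{|t|-\sqrt k}$ satisfies $\hD b\le2b$ on $\{4\le|t|\le\sqrt k\}$, and $b\ge u$ on the boundary of this set. Therefore $u\le b$ on the set, and $u\le Ce^{-|t|}$ for $|t|\le\sqrt k/2$. Interior gradient estimates and (\ref{nk}.i) now give
\begin{equation}\label{dec}
u+|du|^2+|G_k(u)|\le Ce^{-|t|}\quad\text{on }\ \varOmega=\{|t|\le\sqrt k/3\}.
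\end{equation}

For a conformal vector field $X$ on a surface one has the Pohozaev-type identity
\[
[-\hD u+N_k(u)]\,Xu=\dv\bigl([\,|du|^2/2+G_k(u)]X-(Xu)\nabla u\bigr)-G_k(u)\dv X.
\]
We use $X=\partial_s$ and $X=\rho\,\partial_t$, which are conformal and have the divergences $0$ and $2\rho'$. Integrating over $\varOmega$, and estimating the boundary terms by (\ref{dec}), we get
\begin{equation}\label{poh}
\begin{aligned}
c\int Zu_s&=O(e^{-\sqrt k/3}),\\
c\int Z\rho\,u_t+2\int_\varOmega\rho'G_k(u)&=O(e^{-\sqrt k/3}).
\end{aligned}
\end{equation}
Now $\int Zu_s=\int Z\,\partial_sU_y-\int(u-U_y)\,\partial_sZ$, and the first term on the right tends to $-\int\zeta(r)s^2e^{-r^2/2}$. By (\ref{eps}), $\int Zu_s$ stays away from zero. The first line of (\ref{poh}) thus gives $c=O(e^{-\sqrt k/3})$, and then the second gives
\begin{equation}\label{zero}
\int_\varOmega\sqrt k\,\rho'\,G_k(u)\to0 .
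\end{equation}

Along a subsequence, $u$ converges in $C^1_{\mathrm{loc}}$ to a solution $u_\infty\ge0$ of $\Delta u_\infty=N(u_\infty)$ on the flat cylinder. Since $u_\infty(0,0)\ge1-\epsilon$, it is positive. By (\ref{dec}), it satisfies the hypotheses of Lemma~\ref{cyl}. We may also assume that $\tanh d$ has a limit, necessarily positive. The functions $\sqrt k\,\rho'=\sinh(d+t/\sqrt k)/\cosh d$ are uniformly bounded and converge pointwise to this limit. From (\ref{dec}), (\ref{zero}) and dominated convergence, $\int G(u_\infty)\,ds\,dt=0$. This contradicts Lemma~\ref{cyl}.
\end{proof}

\section{Large fibre dimensions: conclusion}\label{l3}
We now prove Theorem~\ref{main}(iii), with $p_0=2k_0$. Let us fix $p\ge p_0$ and $(M,\hg)$. By Lemma~\ref{bdry}, along each circle of $\partial D$ the field $\xi$ points either outward or inward. An inward field can be rotated into an outward one in an annular neighborhood of the circle, without creating zeros. By the Poincar\'e--Hopf theorem, the total index of $\xi$ on $D$ is thus $\chi(D)=\chi(M)\ne0$.

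For $y\in D$ and $\nu$ near $0$, consider the system for $(u,\xi,x)$ formed by (\ref{big}.b) and
\[
-\hD u+e^{2x}[N_k(u)+\nu u^{-1+1/k}]=\langle\xi,Z_y\rangle,\qquad\int uZ_y=0 .
\]
When $\nu=0$ it has the solution $(u_y,\xi(y),0)$. As $u_y>0$, the system is smooth near this solution, in $C^{2,\alpha}\times T_yM\times C^{2,\alpha}$. Its linearization there is triangular, and both diagonal blocks are invertible: they are (\ref{opr}) with $P=N_k'(u_y)$, and $k\hD-2$. The implicit function theorem and compactness of $D$ give a continuous family of solutions, parametrized by $(y,\nu)\in D\times[0,\nu_1]$ for some $\nu_1>0$. If $\nu_1$ is small, all the functions $u$ are positive and nonconstant, and the vector fields $\xi(\cdot,\nu)$ have no zeros on $\partial D$.

Lemma~\ref{cont} provides a connected set $\mathcal C$ of zeros of $\xi(y,\nu)$, joining $D\times\{0\}$ to $D\times\{\nu_1\}$. Every point of $\mathcal C$ gives a solution of (\ref{big}), that is, of (\ref{sys}), in the prescribed conformal class. If $\nu>0$, then $m>0$, and $\bar g$ is proper by Lemma~\ref{proper}.

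It remains to count homothety types. The integral $I$ of the $(k+1)$st power of the norm of the Weyl tensor is a conformal invariant in dimension $p+2=2(k+1)$. By Remark~\ref{weyl},
\[
I(\bar g)=\int_{M\times\varPi}\bigl[c_p(K+1)^2+|W^\eta|^2\bigr]^{(k+1)/2}\,d\mathrm{vol}_{g+\eta}.
\]
At the points of $\mathcal C$ with $\nu=0$ we have $K=-1$, and the $g$-area of $M$ is $-2\pi\chi(M)$. So $I$ has the same value $I_0$ at all of them. Where $\nu>0$ we have $K>-1$, and the area is larger, by the Gauss--Bonnet theorem. Hence $I>I_0$ there. Being continuous on the connected set $\mathcal C$, the invariant $I$ assumes uncountably many values at points with $\nu>0$. This completes the proof of Theorem~\ref{main}.

\end{document}
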